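# Universally closest refinements without Blackwell's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Xue proved that two distributions on the sides of a bipartite graph have a pair of refinements that minimizes every data-processing divergence at once. Existing proofs first establish optimality for a family of special divergences and then invoke Blackwell's randomization theorem. We give a half-page proof that needs neither step and cites no theorem. It uses the fact that a local load-balancing move is itself a channel. We also derive the almost-linear running time from the flow algorithms of Chen et al., including the rounding needed for an exact answer.

## 1. The theorem

Let $(X,Y,E)$ be a finite bipartite graph without isolated vertices. Let $\mu$ and $\nu$ be strictly positive probability distributions on $X$ and $Y$. A *refinement of $\mu$* is a distribution $\alpha$ on $E$ with $X$-marginal $\mu$. A *refinement of $\nu$* is a distribution $\beta$ on $E$ with $Y$-marginal $\nu$. We call $(\alpha,\beta)$ a *refinement pair*.

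Distributions are row vectors, and a *channel* is a row-stochastic matrix. A divergence $D$ satisfies the *data processing inequality* (DPI) if
$$D(PK\,\|\,QK)\le D(P\,\|\,Q)$$
for all distributions $P,Q$ and channels $K$. We assume nothing else about $D$.

This is the form of the DPI that the proof in [CX] relies on and that the later papers [CM, C] state. The definition printed in [CX] mentions only deterministic maps. Under that literal reading the theorem is false, as Remark 3 shows.

**Theorem** (Chan and Xue [CX, Theorem 1.2]).

**(a)** *Some refinement pair minimizes $D(\alpha\,\|\,\beta)$ simultaneously for all $D$ satisfying the DPI.*

**(b)** *Such a pair can be computed by minimum quadratic-cost flow. With the algorithms of Chen et al. [CKL+], this takes time $|E|^{1+o(1)}$.*

Part (a) holds for arbitrary real weights. The time bound is in the model of [CKL+]: the weights are polynomially bounded integers before normalization, and the algorithm succeeds with high probability.

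## 2. Previous proofs and what is new

**Previous proofs.** I know of three proofs of (a).

- Chan and Xue [CX] construct the density decomposition and analyze it by LP duality. A second primal–dual argument solves a family of matching problems, which gives optimality for all hockey-stick divergences. They pass to power functions and conclude by [DRS, Proposition B.1], which rests on Blackwell's theorem [Bl].
- Chan and Ma [CM] treat a more general submodular setting. They also prove hockey-stick optimality and then use the same last step.
- Chan [C] treats closed relations between Polish spaces. He reduces to a problem about one marginal, proves hockey-stick optimality, and applies Blackwell's randomization criterion.

Part (a) can also be deduced from older theories. The refinements of each side are the distributions dominated by a 2-alternating capacity, so the least favorable pairs of Huber and Strassen [HS] apply; see also Bednarski [Be]. The one-marginal problem is a case of Veinott's least $d$-majorized flows [V]; see also Fujishige [F] and Hajek [H]. Quoting these results would only move the difficulty elsewhere.

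The shortest proof I can assemble from this literature has four ingredients.

1. The problem reduces to one marginal [C].
2. A minimizer of a quadratic cost is locally balanced [F, H, DCS].
3. A locally balanced solution minimizes every weighted convex cost, in particular every hockey-stick divergence [H, CM].
4. These inequalities imply that a suitable channel exists (Blackwell's theorem).

**What is new.** The proof below keeps 1 and 2, needs only the quadratic case of 3, and eliminates 4. The new step is to minimize the quadratic cost *only over the solutions that a given competitor can reach through a channel*. The perturbation used to prove 2 is a two-state channel, so it remains available in this restricted problem. The restricted minimizer is therefore balanced, and so it is the global minimizer.

No decomposition, LP duality, matching, hockey-stick divergence or power function appears in the proof of (a). Its only analytic input is that a continuous function attains its minimum on a nonempty compact set.

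The two-state channel is a weighted form of the classical transfer of majorization theory [HLP, §2.19]. Related local-improvement arguments for integer loads appear in [HLLT, FM]. My contribution is the restricted minimization and the resulting proof, which to my knowledge are new. I do not claim a new existence theorem, or the additional generality of [CM] and [C].

## 3. Proof of (a)

The *load* of a refinement of $\mu$ is its $Y$-marginal. The loads form a nonempty compact subset of $\mathbb R^Y$. Equip $\mathbb R^Y$ with
$$\langle u,v\rangle=\sum_{y}\frac{u_yv_y}{\nu_y},\qquad \|u\|^2=\langle u,u\rangle .$$

**The pair.** Let $\alpha^*$ be any refinement of $\mu$ whose load $p^*$ has minimum norm. Let $R$ be the channel from $Y$ to $E$ that sends $y$ to the edge $xy$ with probability $\alpha^*_{xy}/p^*_y$. (If $p^*_y=0$, send $y$ to any edge at $y$.) Then $p^*R=\alpha^*$, and $\beta^*:=\nu R$ is a refinement of $\nu$.

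Fix any refinement pair $(\alpha,\beta)$. We find a channel that takes it to $(\alpha^*,\beta^*)$.

Let $p$ be the load of $\alpha$. Consider the set
$$\mathcal S=\{\text{loads}\}\ \cap\ \{pK:\ K\text{ is a channel on }Y\text{ with }\nu K=\nu\}.$$
It is compact and contains $p$. Choose $q=pK\in\mathcal S$ of minimum norm, where $\nu K=\nu$. Let $\gamma$ be any refinement of $\mu$ with load $q$, and put $\rho_y=q_y/\nu_y$.

**Step 1: $\gamma$ is balanced.** This means that
$$\gamma_{xy}>0\ \text{ and }\ xz\in E\quad\Longrightarrow\quad \rho_y\le\rho_z. \tag{1}$$

Suppose instead that $\rho_y>\rho_z$. For small $\varepsilon>0$, let $T$ be the channel that moves $y$ to $z$ with probability $\varepsilon/\nu_y$, moves $z$ to $y$ with probability $\varepsilon/\nu_z$, and otherwise stays put. Then $\nu T=\nu$, while $qT$ is $q$ with mass $\delta=\varepsilon(\rho_y-\rho_z)>0$ moved from $y$ to $z$.

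For small $\varepsilon$ the vector $qT$ is a load, since we can move mass $\delta$ of $\gamma$ from $xy$ to $xz$. Hence $qT=p(KT)\in\mathcal S$. But for small $\varepsilon$,
$$\|qT\|^2=\|q\|^2-2\delta(\rho_y-\rho_z)+\delta^2\Big(\frac1{\nu_y}+\frac1{\nu_z}\Big)<\|q\|^2,$$
contradicting the choice of $q$.

**Step 2: $q=p^*$.** Let $\eta$ be any refinement of $\mu$, with load $r$. By (1),
$$\|q\|^2=\sum_{xy\in E}\gamma_{xy}\rho_y=\sum_x\mu_x\min_{y:\,xy\in E}\rho_y\ \le\ \sum_{xy\in E}\eta_{xy}\rho_y=\langle r,q\rangle .$$
Expanding the square gives
$$\|r-q\|^2\le\|r\|^2-\|q\|^2. \tag{2}$$
For $r=p^*$ the right side is at most $0$, so $q=p^*$.

**Step 3: compose.** Map each edge to its endpoint in $Y$, then apply $K$, then apply $R$:
$$(\alpha,\beta)\ \longmapsto\ (p,\nu)\ \overset{K}{\longmapsto}\ (p^*,\nu)\ \overset{R}{\longmapsto}\ (\alpha^*,\beta^*).$$
Thus $D(\alpha^*\,\|\,\beta^*)\le D(\alpha\,\|\,\beta)$ for every $D$ satisfying the DPI. $\blacksquare$

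## 4. Proof of (b)

The definition of $\alpha^*$ is already a minimum quadratic-cost flow problem. Give each $x\in X$ supply $\mu_x$, and direct the edges of $E$ from $X$ to $Y$ at zero cost. Join each $y\in Y$ to a sink of demand $1$ by an arc on which flow $f$ costs $f^2/\nu_y$. Give every arc capacity $2$, which is never binding.

Feasible flows correspond exactly to refinements of $\mu$, and the cost of a flow is the squared norm of its load. An optimal flow therefore gives $\alpha^*$. Then $\beta^*=\nu R$ takes $O(m)$ further operations, where $m=|E|$.

This reduction, due to Harb, Quanrud and Chekuri [HQC], is the whole argument given for (b) in [CX]. The solver returns a high-accuracy solution rather than an exact one, so for completeness we include the routine rounding step.

We use two results of [CKL+]. On a network with $m$ arcs, each runs in time $m^{1+o(1)}$ and succeeds with high probability.

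- **Quadratic-cost flow** (the quadratic case of the convex-cost theorem in their Section 10). Suppose a feasible network has arc costs $c_ef_e^2$ with $c_e\ge0$, and all data are rationals with polynomially bounded numerators and denominators. For any constant $C$, one can compute a feasible flow whose cost is within $m^{-C}$ of the minimum.
- **Maximum flow** (their Corollary 1.2). For polynomially bounded integer capacities, one can compute an exact maximum flow.

In our input model, all $\mu_x$ and $\nu_y$ are multiples of $1/N$ for an integer $N=m^{O(1)}$. Taking $\alpha=\gamma=\alpha^*$ in Section 3 shows that $\alpha^*$ is balanced and that (2) holds with $q=p^*$. Write $\rho_y=p^*_y/\nu_y$.

*The values $\rho_y$ are small fractions.* For each value $\lambda$ of $\rho$, let
$$Y_\lambda=\{y:\rho_y=\lambda\},\qquad X_\lambda=\{x:\min_{y:\,xy\in E}\rho_y=\lambda\}.$$
By (1), $\alpha^*$ is supported on the blocks $X_\lambda\times Y_\lambda$. Hence $\lambda=\mu(X_\lambda)/\nu(Y_\lambda)$, a fraction with numerator and denominator at most $N$.

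*Recovering $\rho$.* Solve the quadratic-cost problem with error less than $1/(4N^5)$, and let $r$ be the resulting load. By (2) and $\nu_y\ge 1/N$,
$$\Big(\frac{r_y}{\nu_y}-\rho_y\Big)^2\le N\,\|r-p^*\|^2<\frac1{4N^4}.$$
Distinct fractions with denominators at most $N$ differ by at least $1/N^2$. So $\rho_y$ is the unique such fraction nearest to $r_y/\nu_y$, and continued fractions find it in time polylogarithmic in $N$. This also determines the blocks.

*Recovering a refinement.* In the block with $\lambda=a/b$ in lowest terms, give $x$ supply $bN\mu_x$ and give $y$ demand $aN\nu_y$. These are integers of size at most $N^2$. They can be routed along the edges of the block, because $bN\alpha^*$ does so. The blocks are disjoint, so one maximum flow routes them all. Dividing by $bN$ in each block gives a refinement with load exactly $p^*$, which can serve as $\alpha^*$.

The total time is $m^{1+o(1)}$. $\blacksquare$

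## 5. Remarks

None of these remarks is needed for the proof.

**Remark 1 (the pair is that of Chan and Xue).** Condition (1) is their *local maximin* condition, and $\beta^*$ is their *proportional response* to $\alpha^*$. The derivation of (2) used only (1). Every locally maximin refinement therefore has a load of minimum norm and can serve as $\alpha^*$.

Their statement about power functions [CX, Theorem 5.12] also follows. The power function of $(P,Q)$ at $s$ is the maximum of $Q\varphi$ over column vectors $0\le\varphi\le1$ with $P\varphi\le s$. Let $M$ be the composite channel of Step 3. If $\varphi$ is feasible for $(\alpha^*,\beta^*)$, then $M\varphi$ is feasible for $(\alpha,\beta)$ and has the same value. So $(\alpha^*,\beta^*)$ has the pointwise smallest power function.

**Remark 2 (isolated vertices).** A refinement can be a probability distribution on $E$ only if its side has no isolated vertex. One may instead allow isolated vertices and place the mass of each on a private extra outcome. Section 3 never uses that $\mu$ and $\nu$ have total mass $1$. It therefore applies to the non-isolated part, and the channel extends by fixing the extra outcomes.

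**Remark 3 (the DPI must allow randomization).** Let $H$ be Shannon entropy and $\mathrm{TV}$ total variation distance, and put
$$D_0(P\,\|\,Q)=\mathrm{TV}(P,Q)\,\bigl(1+H(P)\bigr).$$
This is continuous and nonnegative, and it vanishes exactly when $P=Q$. Neither factor increases under a deterministic map, so $D_0$ satisfies the deterministic DPI. So does the Kullback–Leibler divergence.

Take $X=\{1,2\}$, $Y=\{a,b,c\}$ and $E=\{1a,1b,2c\}$, with $\mu=(\frac13,\frac23)$ and $\nu$ uniform. The refinement pairs are
$$\alpha_t=(t,\tfrac13-t,\tfrac23),\qquad \beta=(\tfrac13,\tfrac13,\tfrac13),\qquad 0\le t\le\tfrac13 .$$
All have $\mathrm{TV}(\alpha_t,\beta)=\frac13$, so
$$D_{\mathrm{KL}}(\alpha_t\,\|\,\beta)=\log 3-H(\alpha_t),\qquad D_0(\alpha_t\,\|\,\beta)=\tfrac13\bigl(1+H(\alpha_t)\bigr).$$
Since $H(\alpha_t)$ is not constant, no pair minimizes both. The deterministic wording in [CX] must therefore be read as allowing independent randomness, as in Section 1.
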